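\documentclass{article}

\usepackage{amsmath, amssymb, latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{deff}[thm]{Definition}
\numberwithin{equation}{section}

\def\H{\mathbb{H}}
\def\hg{\hat{g}}
\def\ep{\varepsilon}
\def\tr{\operatorname{tr}}
\def\dv{\operatorname{div}}
\def\Ro{\mathring{R}}
\def\E{\mathbb{E}}
\def\pf{\noindent{\em Proof: }}
\def\stop{\hfill$\Box$\medskip}

\begin{document}
\title{Ricci Curvature Rigidity for Conformally Compact Einstein
Manifolds of Large Yamabe Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_+^{n+1}$ be a conformally compact Einstein manifold whose
conformal infinity has Yamabe constant close to that of the round
sphere. It is shown that every weakly asymptotically hyperbolic
manifold with the same conformal infinity, with $Ric\geq -ng$ and with
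$R+n(n+1)=o(r^2)$, is Einstein and isometric to $X_+$. In particular
the Ricci curvature rigidity of hyperbolic space is shared by all
Graham--Lee metrics near it. The proof combines a harmonic map with a
weak form of the Bianchi identity.
\end{abstract}

\section{Introduction}

Hyperbolic space is determined by its behavior at infinity and a lower
bound on its curvature. For spin manifolds and scalar curvature this
goes back to Min-Oo \cite{MO} and Andersson and Dahl \cite{AD}. In
\cite{Q}, Qing removed the spin assumption for Einstein manifolds of
low dimension. In \cite{BMQ}, Bonini, Miao and Qing found that the
Einstein equation can be replaced by an inequality: for $2\leq n\leq 6$,
a weakly asymptotically hyperbolic $X^{n+1}$ with round conformal
infinity, $Ric\geq -ng$ and a mild decay condition is $\H^{n+1}$. Dutta
and Javaheri \cite{DJ} and Li, Qing and Shi \cite{LQS} reached all
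dimensions by bounding the volume of balls from below in terms of the
Yamabe constant at infinity.

Hyperbolic space lies in an infinite dimensional family of Einstein
metrics. By Graham and Lee \cite{GL}, each conformal class near the
round one bounds such a metric on the ball. Chang, Ge and Qing
\cite{CGQ} and Chang, Ge, Jin and Qing \cite{CGJQ} proved that these
metrics are unique among Einstein metrics, and Chang, Yang and Zhang
\cite{CYZ} obtained a result of the same kind for $S^1\times S^{n-1}$.
These theorems rest on compactness theory for the Einstein equation.
They leave open whether the inequality $Ric\geq -ng$ already forces the
equation, as it does in \cite{BMQ}. We prove that it does, under a
hypothesis which involves only the Yamabe constant $Y$.

\begin{thm}\label{main}
For each $n\geq 3$ there is an $\ep_n>0$ with the following property.
Let $(X_+^{n+1},g_+)$ be a conformally compact Einstein manifold whose
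conformal infinity is smooth and satisfies
\begin{equation}
Y(M,[\hg])\geq(1-\ep_n)\,Y(S^n).
\end{equation}
Let $(X,g)$ be any filling of the same conformal infinity, in the sense
of Definition \ref{filling}, such that
\begin{equation}\label{hyp}
Ric(g)\geq -ng\quad\mbox{and}\quad R(g)+n(n+1)=o(r^2).
\end{equation}
Then $g$ is Einstein, and there is an isometry $(X,g)\to(X_+,g_+)$
which is the identity at infinity.
\end{thm}

Nothing is assumed about the topology of $X$ or $M$, and $\ep_n$ does
not depend on any bound for the curvature of $g$ or $\hg$. The
conditions (\ref{hyp}) are those of \cite{DJ} and \cite{LQS}.

The known proofs for the round sphere are equality cases, of the
positive mass theorem in \cite{BMQ} and of the Bishop--Gromov theorem in
\cite{LQS}. Neither is available here. The Bishop--Gromov inequality is
strict for $g_+$, and by Corvino \cite{Co} the scalar curvature of $g_+$
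can be raised by a compactly supported deformation in any region
without static potentials. We use volume comparison only to find a
harmonic map $\Phi:X\to X_+$ which is close to an isometry in an
integral sense. The Bochner formula for $\Phi$ is then a linearized
Einstein equation with a nonnegative source, and the Bianchi identity
forces this source to vanish. The model for this step is Bartnik's use
of harmonic coordinates on asymptotically flat manifolds \cite{B}.

Section 2 contains the definitions. Section 3 collects what we need
about distance functions. In Section 4 we construct $\Phi$. In
Section 5 we prove Theorem \ref{main}, discuss its hypotheses, and apply
it to the Graham--Lee metrics.

\section{Weakly Asymptotically Hyperbolic Fillings}

Throughout, $n\geq 3$ and $(M^n,[\hg])$ is a smooth closed connected
conformal manifold of positive Yamabe constant. We always take a
representative $\hg$ of positive scalar curvature.

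\begin{deff}\label{filling}
A {\em filling} of $(M,\hg)$ is a smooth complete connected Riemannian
manifold $(X^{n+1},g)$ in which the complement of a compact set is a
collar $M\times(0,r_0)$, where
\begin{equation}
g=r^{-2}(dr^2+g_r),\qquad g_r\in C^3(M\times[0,r_0]),\qquad g_0=\hg .
\end{equation}
It is {\em admissible} if (\ref{hyp}) holds.
\end{deff}

A weakly asymptotically hyperbolic metric with a smooth
compactification has this form for every representative $\hg$
\cite{GL}. So does a $C^2$ conformally compact Einstein metric with
smooth conformal infinity \cite{CDLS}. We set $r=r_0$ off the collar.

\begin{lma}\label{asym}
Any two admissible fillings satisfy $|g-g'|+|\nabla(g-g')|=O(r^3)$ on
the collar.
\end{lma}
\pf The tensor $Ric+ng$ is nonnegative and has trace $o(r^2)$, so its
coordinate components are $o(1)$. With primes denoting $r$-derivatives,
its tangential part is
$$
\frac{(n-1)g_r'+(\tr g_r')g_r}{2r}-\frac12g_r''
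+\frac12 g_r'g_r^{-1}g_r'-\frac14(\tr g_r')g_r'+Ric(g_r).
$$
Letting $r\to0$ gives first $g_0'=0$ and then $g_0''=-2P$, where $P$ is
the Schouten tensor of $\hg$. So the $2$-jet of $g_r$ along $r=0$ is
determined by $\hg$. \stop

Put $N=\frac{2n}{n-2}$ and $c_n=\frac{4}{n(n-2)}$. Integrals over $M$,
the norms $\|\cdot\|_N$ and the pairing $\langle\cdot,\cdot\rangle$ of
functions on $M$ refer to the measure $d\omega=dv_{\hg}/|S^n|$. Let
$$
L=c_n\Big(-\Delta_{\hg}+\frac{n-2}{4(n-1)}R(\hg)\Big),\qquad
\|f\|_L^2=\langle Lf,f\rangle .
$$
The condition $Y(M,[\hg])\geq(1-\ep)Y(S^n)$ then reads
\begin{equation}\label{sob}
(1-\ep)\|f\|_N^2\leq\|f\|_L^2\qquad\mbox{for all } f\in H^1(M).
\end{equation}
We assume (\ref{sob}) from now on, with $\ep$ small. For Lipschitz
functions $f$ and $v$,
\begin{equation}\label{prod}
\|fv\|_L^2=\langle Lv,f^2v\rangle+c_n\int v^2|\nabla f|^2 .
\end{equation}

The letters $C$ and $c$ denote positive constants depending only on
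$n$. The letter $\Psi$ denotes a quantity which depends only on $n$,
$\ep$ and any indicated parameters, and tends to zero as $\ep\to0$ when
those parameters are fixed. The constant in $O(r^k)$ may depend on the
manifolds.

Fix $o\in\H^{n+1}$. For $\zeta\in S^n$ let $B^\zeta$ be the Busemann
function which vanishes at $o$ and decreases towards $\zeta$, and let
$$
V_z(\zeta)=e^{-\frac{n-2}{2}B^\zeta(z)},\qquad z\in\H^{n+1}.
$$
The functions $V_z$ are the nonnegative extremals of norm one for the
Sobolev inequality on the round sphere. They satisfy $LV_z=V_z^{N-1}$,
and $V_z^N$ is the Poisson kernel of $\H^{n+1}$. We have
\begin{equation}\label{iota}
\int_{S^n}V_z^{N-1}V_{z'}=\iota(d(z,z')),
\end{equation}
where $\iota$ is a spherical function which decreases strictly from
$\iota(0)=1$ to $0$.

\section{Analytic and Geometric Preliminaries}

Let $X$ be an admissible filling. For $p\in X$ and $x\in M$ define
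$$
b_p(x)=\lim_{r\to0}\big[\,d(p,(x,r))+\log r\,\big],\qquad
v_p=(2e^{-b_p})^{\frac{n-2}{2}} .
$$
Let $\theta(p)\leq1$ be the limit as $t\to\infty$ of the volume of
$B(p,t)$ divided by the volume of a hyperbolic ball of radius $t$. The
first two parts of the next lemma recast the argument of \cite{DJ} and
\cite{LQS} as a statement on $M$.

\begin{lma}\label{bdry}
The function $b_p$ is well defined and Lipschitz, and
\begin{enumerate}
\item[(a)] $Lv_p\leq v_p^{N-1}$ weakly;
\item[(b)] $\|v_p\|_N^N=\theta(p)$;
\item[(c)] if $p=(x,r)$ and $r\to0$, then
$v_p-\big(\frac{2r}{r^2+d_{\hg}(x,\cdot)^2}\big)^{\frac{n-2}{2}}\to0$ in
$L^N$.
\end{enumerate}
If $p$ lies in a covering of $X$, with collar $\tilde M\times(0,r_0)$,
then $b_p$ has bounded gradient on $\tilde M$, (a) holds, and
$\|v_p\|_N\leq1$.
\end{lma}
\pf Choose $r_1$ so that the level sets of $r$ in $\{r\leq r_1\}$ are
strictly convex. Then $r$ has no local minimum along a geodesic in this
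region. Put $r_p=\min(r_1,r(p))$ and $f=d(p,\cdot)+\log r$. A minimizing
geodesic from $p$ to a point of $\{r<r_p\}$ ends with a segment on which
$r$ decreases from $r_p$. Its tangential momentum $\xi$ satisfies
$\frac{d}{dt}|\xi|^2_{g_r}=\dot r\,(\partial_rg_r^{ij})\xi_i\xi_j$, and
$|\xi|_{g_r}\leq 1/r_p$ at the start of this segment. So, for $r_1$
small, the tangential gradient of $f$ satisfies
$|\nabla f|_{g_r}\leq 2/r_p$ almost everywhere on $\{r<r_p\}$. The
eikonal equation gives
\begin{equation}\label{eik}
r f_r=1-\sqrt{1-r^2|\nabla f|^2}.
\end{equation}
Hence $b_p$ exists, is Lipschitz, and $0\leq f-b_p\leq 2r^2/r_p^2$.

By the proof of Lemma \ref{asym}, $-\Delta_g\log r=n+r^2\tr P+O(r^3)$.
The comparison $\Delta_g d\leq n\coth d$ therefore becomes
$$
f_{rr}+\frac{1-n}{r}f_r+\Delta_{g_r}f+\tr P\leq 2ne^{-2f}+O(r)
$$
in the sense of distributions. By (\ref{eik}),
$f_r/r=\frac12|\nabla f|^2+O(r^2)$. In terms of $y=e^{-(n-2)f/2}$ we
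obtain
$$
r\partial_r\Big(\frac{f_r}{r}\Big)-\frac{2}{n-2}\frac{\Delta_{g_r}y}{y}
+\tr P\leq 2ne^{-2f}+O(r).
$$
Integrate this against $y\,\phi(x)\chi(\log r)\,r^{-1}dr\,dv_{g_r}$,
where $\phi,\chi\geq0$ and $\int\chi=1$. Let the support of $\chi$ tend
to $-\infty$ and let $\int|\chi'|\to0$. The first term drops out, because
$f_r/r$ is bounded and $r\partial_r y=O(r^2)$. Since
$\tr P=R(\hg)/2(n-1)$, what remains is (a).

Up to a fixed compact set, $B(p,t)=\{r>e^{f-t}\}$. Its volume is
asymptotic to $\frac1n e^{nt}\int e^{-nb_p}dv_{\hg}$, which gives (b). On
a covering the same arguments apply, with Fatou's lemma in the last
step.

As $r\to0$, the geometry on bounded balls about $p=(x,r)$ tends to that
of the upper half space. Together with the bound on $f-b_p$, this shows
that the ratio of the two functions in (c) tends to $1$ uniformly on
$\{d_{\hg}(x,\cdot)\leq Kr\}$, for each $K$. The second function has
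almost unit norm on this set when $K$ is large, and $\|v_p\|_N\leq1$.
This gives (c). \stop

\begin{lma}\label{crit}
We have $\|v_p\|_L\leq1$ and $\theta(p)\geq(1-\ep)^{n/2}$. For all
$f\in H^1(M)$,
\begin{equation}\label{almost}
\Big|\langle Lv_p,f\rangle-\int v_p^{N-1}f\Big|\leq C\sqrt{\ep}\,\|f\|_L .
\end{equation}
\end{lma}
\pf Write $v=v_p$. By (\ref{sob}) and Lemma \ref{bdry},
$(1-\ep)\theta^{2/N}\leq\|v\|_L^2\leq\theta$. This gives the first two
claims and $\|v\|_L^2-(1-\ep)\|v\|_N^2\leq\ep$. Apply (\ref{sob}) to
$v+tf$ and use the convexity of $\|\cdot\|_N^2$. With
$\lambda=(1-\ep)\theta^{-2/n}\in[1-\ep,1]$ we get
$$
0\leq\ep+2t\Big(\langle Lv,f\rangle-\lambda\int v^{N-1}f\Big)
+t^2\|f\|_L^2
$$
for all real $t$, and (\ref{almost}) follows. \stop

Now take admissible fillings $X_i$ of manifolds $(M_i,\hg_i)$ with
$\ep_i\to0$, and points $p_i\in X_i$. By Lemma \ref{crit} and the
Bishop--Gromov theorem, all balls in $X_i$ have almost maximal volume.
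By Colding \cite{C} and Cheeger and Colding \cite{CC}, $(X_i,p_i)$
converges to $(\H^{n+1},o)$ in the measured Gromov--Hausdorff sense. For
Einstein manifolds the convergence is smooth \cite{A}. Thus, as in
\cite{LQS}, the sectional curvatures of $X_+$ are $-1+O(\Psi)$, the
derivatives of its curvature are bounded, and its injectivity radius is
at least $1/\Psi$.

For $x\in M_i$ the function $B_x(z)=b_z(x)-b_{p_i}(x)$ is $1$-Lipschitz
on $X_i$, and $v_z/v_{p_i}=e^{-(n-2)B_x(z)/2}$. We regard $B_x$ as a
random function, with $x$ distributed according to
$dm_i=v_{p_i}^N\,d\omega$. The total mass of $m_i$ tends to one.

\begin{lma}\label{limit}
Every limit $B$ of functions $B_{x_i}$ satisfies $B\leq B^\zeta$ for some
$\zeta\in S^n$. The law of $B_x$ converges to the law of $B^\zeta$, with
$\zeta$ uniformly distributed. Consequently, in any admissible filling,
\begin{equation}\label{overlap}
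\Big|\int v_p^{N-1}v_{p'}-\iota(d(p,p'))\Big|\leq\Psi(\ell)
\qquad\mbox{if }d(p,p')\leq\ell .
\end{equation}
\end{lma}
\pf A limit of minimizing segments from $p_i$ to $(x,r)$ is a ray along
which $B_x$ decreases with unit speed. So $B$ decreases with unit speed
along a ray from $o$ to some $\zeta$. As $B$ is $1$-Lipschitz,
$B\leq B^\zeta$. Let $\E$ be the expectation for a limit law of the
pair consisting of the function and the ray. If $z_i\to z$, Lemma
\ref{bdry}(b) gives
$$
\E\,e^{-nB^\zeta(z)}\leq\E\,e^{-nB(z)}=\lim\theta(z_i)=1 .
$$
The left side is harmonic in $z$ and equals $1$ at $o$, so it is
constant. Hence $\zeta$ is uniformly distributed and $B=B^\zeta$ almost
surely. Finally (\ref{overlap}) follows from (\ref{iota}) by
contradiction. \stop

We end this section by constructing test objects on $X_+$. For a vector
field $Z$ let
$$
\mathcal BZ=\tfrac12(\dv Z)\,g_+-\tfrac12\mathcal L_Zg_+ .
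$$
Up to sign, $\mathcal B$ is the adjoint of the Bianchi operator.

\begin{lma}\label{weights}
Let $\beta=n-\frac94$. There are smooth positive functions $w,W$ and a
smooth vector field $Z$ on $X_+$ such that
\begin{gather}
|\nabla w|\leq\beta w,\qquad w=O(r^\beta),\label{w}\\
\Delta W\leq-\Big(\frac{n^2}{4}-\Psi\Big)W,\qquad|\nabla^2W|\leq CW,
\label{W}\\
\mathcal BZ\geq\frac{w}{20}\,g_+,\qquad|\nabla^jZ|\leq Cw\quad(0\leq j\leq3).
\label{Z}
\end{gather}
\end{lma}
\pf Let $q$ be a point of the universal cover of $X_+$, let $\Gamma$ be
the deck group, and let $v=v_q$ on $\tilde M$. We first show that
$v\in L^1(\tilde M)$; compare \cite{SY2}. Since $R(\hg)>0$, Lemma
\ref{bdry} gives $-c_n\Delta v+\lambda v\leq v^{N-1}$ for some
$\lambda>0$. Test this with $\phi_t=\min(1,(v/t)^{N-1})$, which is
allowed because $v\in L^N$ and $|\nabla\log v|$ is bounded. The gradient
term is nonnegative, so
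$$
\lambda\int v\phi_t\leq\int v^{N-1}\phi_t
\leq\frac\lambda2\int v\phi_t+C(\lambda)\int v^N .
$$
Letting $t\to0$ proves the claim. The function $v$ is also bounded, and
$d(q,(x,r))\geq b_q(x)-\log r$. It follows that for $s\geq\frac{n-2}{2}$
the series
$$
w_s=\sum_{\gamma\in\Gamma}U_\gamma^{-s},\qquad
U_\gamma=\cosh d(\gamma q,\cdot),
$$
converges and defines a function on $X_+$ which is $O(r^s)$. Take
$w=w_\beta$ and $W=w_{n/2}$. Then (\ref{w}) holds.

For $U=U_\gamma$, Hessian comparison gives $\nabla^2U=U(g_++O(\Psi))$.
With $\alpha=d\log U$, which has norm less than one,
$$
-\frac1s\nabla^2U^{-s}=U^{-s}\big(g_+-(s+1)\alpha\otimes\alpha
+O(\Psi)\big).
$$
This proves (\ref{W}). For $Z_0=-\nabla w/\beta$ it gives
$|Z_0|+|\nabla Z_0|\leq Cw$ and
$$
\mathcal BZ_0\geq\Big(\frac{n-2-\beta}{2}-\Psi\Big)w\,g_+
\geq\frac{w}{10}\,g_+ .
$$
The manifold $X_+$ has bounded geometry and $\mathcal B$ is a linear
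operator of first order. So mollifying $Z_0$ in charts, at a small scale
depending only on $n$, produces a field with (\ref{Z}). \stop

\section{Construction of a Harmonic Map}

We match a point $p\in X$ with a point $q\in X_+$ when $v_p$ is close to
$v_q$. The main step is the following lemma. Let
$C_0=\iota^{-1}(\frac12)+1$.

\begin{lma}\label{match}
Let $p\in X$ and $q\in X_+$ satisfy $\int v_pv_q^{N-1}\geq\frac12$. Then
there is a point $q'\in X_+$ with $d(q,q')\leq C_0$ and
$\|v_p-v_{q'}\|_N\leq\Psi$.
\end{lma}
\pf It suffices to treat a sequence with $\ep_i\to0$, passing to
subsequences as needed. We omit the index $i$. Apply Lemma \ref{limit}
to $(X_+,q)$, with $dm=v_q^Nd\omega$. The function $v_p/v_q$ has norm at
most one in $L^N(m)$. So the joint law of $(B_x,v_p/v_q)$ converges to
that of a pair $(B^\zeta,\varphi)$ with $\E\varphi^N\leq1$ and
$\E\varphi\geq\frac12$.

{\em Step 1: $\varphi$ is a function of $\zeta$.} Fix $\rho>0$. Let $z$
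range over the sphere of radius $\rho$ about $q$, or about $o$ in the
limit, and let $\mathrm{av}$ denote the average over the direction of
$z$. Put
$$
t=\mathrm{av}\,(v_z/v_q)-\iota(\rho).
$$
In the model, $\mathrm{av}\,V_z\equiv\iota(\rho)$. So $t\to0$ in
$m$-measure. By (\ref{almost}) and (\ref{overlap}), the $L$-inner
products among $v_q$ and the $v_z$ converge to those in the model, so
$\|tv_q\|_L\to0$. Both $t$ and $\|t^2v_q\|_L$ are bounded. Hence
(\ref{prod}) and (\ref{almost}) give $\int v_q^2|\nabla t|^2\to0$.

If $K\to\infty$ slowly enough, the cutoff $\eta=(1-K|t|)_+$ tends to $1$
in $m$-measure and $\int v_q^2|\nabla\eta|^2\to0$. Consider a limit $B$
of functions $B_x$ with $\eta(x)>0$. It satisfies $B\leq B^\zeta$, and
$e^{-(n-2)B/2}$ has average $\iota(\rho)$ on the sphere. So $B=B^\zeta$
on the sphere. Therefore
\begin{equation}\label{avg}
\mathrm{av}\,v_z^2\leq\big(\mathrm{av}\,V_z^2+o(1)\big)v_q^2
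\qquad\mbox{on }\{\eta>0\}.
\end{equation}
Here $\mathrm{av}\,V_z^2$ is a number which tends to zero as
$\rho\to\infty$.

Let $f=\eta\,v_p/(v_p+v_q)$. Its limit in law is
$\psi=\varphi/(1+\varphi)$. We have
$v_q|\nabla f|\leq|\nabla v_p|+|\nabla v_q|+v_q|\nabla\eta|$, so
$\int v_q^2|\nabla f|^2\leq C+o(1)$. By (\ref{sob}), (\ref{prod}) and
Lemma \ref{bdry}(a),
$$
(1-\ep)\|fv_z\|_N^2\leq\int f^2v_z^N+c_n\int v_z^2|\nabla f|^2 .
$$
Average over $z$, use (\ref{avg}) and pass to the limit:
$$
\mathrm{av}\,\big(\E[\psi^NV_z^N]\big)^{2/N}
\leq\E\psi^2+C\,\mathrm{av}\,V_z^2 .
$$
Now let $\rho\to\infty$. Since $V_z^N$ is the Poisson kernel, we find
$$
\int_{S^n}\E[\psi^N\,|\,\zeta]^{2/N}\leq\int_{S^n}\E[\psi^2\,|\,\zeta].
$$
So equality holds in Jensen's inequality for almost every $\zeta$, and
$\varphi=A(\zeta)$ for some $A\in L^N(S^n)$.

{\em Step 2: identification of $A$.} By (\ref{almost}) and the symmetry
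of $L$, $\int v_p^{N-1}v_z-\int v_pv_z^{N-1}\to0$. In the limit,
$$
\int_{S^n}A^{N-1}V_z=\int_{S^n}A\,V_z^{N-1}\qquad
\mbox{for all }z\in\H^{n+1}.
$$
Thus $L^{-1}(A^{N-1})-A$ is orthogonal to every $V_z^{N-1}$. In the Klein
model $V_z^{N-1}$ is a multiple of $(1-z\cdot\zeta)^{-(n+2)/2}$, whose
$z$-derivatives at $0$ span the polynomials. Hence $LA=A^{N-1}$, and
$$
\|A\|_N^2\leq\|A\|_L^2=\|A\|_N^N\leq1 .
$$
Since $A\neq0$, it is an extremal of norm one. So $A=V_z$ for some $z$,
and $\iota(d(o,z))=\E\varphi\geq\frac12$. Choose $q'\to z$. Then
$(v_p-v_{q'})/v_q\to0$ in $m$-measure. As $\E\varphi^N=1$, the functions
$(v_p/v_q)^N$ are uniformly integrable, and so $\|v_p-v_{q'}\|_N\to0$.
\stop

\begin{lma}\label{rough}
There is a smooth map $F:X\to X_+$, equal to the identity near
infinity, such that
$$
|d(F(p),F(p'))-d(p,p')|\leq\Psi(\ell)\qquad\mbox{if }d(p,p')\leq\ell .
$$
\end{lma}
\pf Let $\delta>0$ be the bound $\Psi$ in Lemma \ref{match}, and put
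$$
\Sigma(p)=\{q\in X_+:\|v_p-v_q\|_N\leq\delta\}.
$$
We claim that $\Sigma(p)$ is always nonempty and of diameter at most one.

Let $p$ tend to infinity. By Lemma \ref{bdry}(c), $\Sigma(p)$ eventually
contains the point of $X_+$ with the same collar coordinates as $p$.
Since $v_p\to0$ in measure, $\Sigma(p)$ leaves every compact set. The
model functions in Lemma \ref{bdry}(c) are a definite distance apart in
$L^N$ when their centers are at least $\frac12$ apart. So the claim
holds near infinity.

Suppose it holds at $p$, and let $d(p,p')\leq\frac1{2n}$. Then
$e^{-1/4}\leq v_{p'}/v_p\leq e^{1/4}$. By Lemma \ref{match}, each point of
either of $\Sigma(p)$ and $\Sigma(p')$ lies within $C_0$ of a point of the
other. So $\Sigma(p')$ is nonempty and has diameter at most $2C_0+1$. By
(\ref{overlap}) its diameter is then at most $\Psi$. The claim follows,
since $X$ is connected.

Choose $F_0(p)\in\Sigma(p)$, with $F_0$ the identity near infinity. If
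$d(p,p')\leq\ell$, a chain of short steps shows that
$d(F_0(p),F_0(p'))\leq C(\ell+1)$. Applying (\ref{overlap}) in both
manifolds gives the stated estimate for $F_0$. Since $X_+$ has negative
curvature and large injectivity radius, taking centers of mass with a
fine partition of unity turns $F_0$ into a smooth map within distance
$\Psi$ of it. We may keep this map equal to the identity near infinity.
\stop

For a map $\Phi:X\to X_+$ we write
$$
a=d\Phi\circ d\Phi^*,\qquad h=a-I .
$$
These are symmetric endomorphisms of $\Phi^*TX_+$, and $h=0$ means that
$\Phi$ is a local isometry. We now replace $F$ by a harmonic map; for
quasi-isometries of symmetric spaces compare \cite{BH}.

\begin{prop}\label{harm}
There is a harmonic map $\Phi:X\to X_+$ such that
$$
d(\Phi,F)\leq\Psi,\qquad|d\Phi|\leq C,\qquad
\int_{B(p,3)}|h|^2\leq\Psi\quad\mbox{for all }p\in X .
$$
Moreover $d(\Phi,F)+|h|=O(r^{11/4})$.
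\end{prop}
\pf We use the following consequence of the second variation formula
(see \cite{SY1}). Let $\Phi$ and $G$ be maps into a Cartan--Hadamard
manifold of curvature at most $-\frac14$, with $\Phi$ harmonic. Then
$D=d(\Phi,G)$ satisfies
\begin{equation}\label{dist}
\Delta D\geq-|\tau(G)|+c\,\sigma(G)^2\tanh(D/4)
\end{equation}
weakly, where $\tau(G)$ is the tension field and $\sigma(G)$ is the least
singular value of $dG$.

Let $r_j\to0$. For large $j$ the region $\{r\geq r_j\}\subset X_+$ has
convex boundary. By Hamilton \cite{H} there is a harmonic map $\Phi_j$ on
$\{r\geq r_j\}\subset X$ which is homotopic to $F$ relative to the
boundary. Let $D_j$ be the distance between the lifts of $\Phi_j$ and $F$
determined by the homotopy.

By Lemma \ref{asym}, $\tau(F)=O(r^3)$, while
$\Delta r^{11/4}\leq-c\,r^{11/4}$ near infinity. Choose $r_*$ so small that
$r_*^{11/4}\leq\ep$ and that $D_j-Kr^{11/4}$ is subharmonic on
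$\{r\leq r_*\}$ for all $K\geq1$. By the maximum principle there is a
point $p\in\{r\geq r_*\}$ with $D_j(p)\geq\sup D_j-\ep$.

We claim that $\sup D_j\leq\Psi$ for all large $j$. If not, there is a
sequence of examples with $\ep\to0$ and $\sup D_j\geq\delta>0$, in which
$\Phi_j$ is defined on $B(p,4)$. Both $(X,p)$ and $(X_+,F(p))$ converge to
$(\H^{n+1},o)$. By Lemma \ref{rough} we may assume that $F$ converges to
the identity.

Let $y^k$ be coordinates on $\H^{n+1}$, cut off outside $B(o,10)$. Choose
smooth, uniformly Lipschitz functions $f^k$ on $X$ with uniformly bounded
supports, converging uniformly to $(2n-\Delta)y^k$. Put
$\phi^k=(2n-\Delta)^{-1}f^k$. By the Bakry--\'Emery gradient estimate the
$\phi^k$ are uniformly Lipschitz. They converge to $y^k$ locally
uniformly and strongly in $H^1$ \cite{CC}, \cite{AH}. Also
$\Delta\phi^k=2n\phi^k-f^k$ converges locally uniformly to $\Delta y^k$.
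Since $X_+$ converges smoothly, the $\phi^k$ are the components of maps
$G:B(p,4)\to X_+$. For these maps $d(F,G)\to0$ uniformly, while $\tau(G)$
and $dG\circ dG^*-I$ are bounded and tend to zero in every $L^s$,
$s<\infty$.

Let $D=d(\Phi_j,G)$, computed with the same lifts, and let
$u=\sup_{B(p,4)}D-D$. Then $u\geq0$, $u(p)\to0$ and
$\Delta u\leq|\tau(G)|$. By the weak Harnack inequality \cite{SC},
$u\to0$ in $L^1(B(p,1))$. Integrate (\ref{dist}) against a cutoff
function with bounded Laplacian \cite{CC}. This gives
$$
\int_{B(p,1/2)}\sigma(G)^2\tanh(D/4)\leq C\int_{B(p,1)}(u+|\tau(G)|)\to0 .
$$
But $\sigma(G)\to1$ in measure and $D\geq\delta-u-o(1)$. This
contradiction proves the claim.

Cheng's gradient estimate \cite{Ch} now gives $|d\Phi_j|\leq C$ away from
the boundary, so a subsequence converges to a harmonic map $\Phi$. The
barrier with $K=r_*^{-11/4}$ gives $d(\Phi,F)=O(r^{11/4})$. On unit balls
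in the collar, the difference between $\Phi$ and the identity solves a
linear elliptic system with bounded coefficients and right side
$O(r^3)$. Interior estimates and Lemma \ref{asym} give
$|h|=O(r^{11/4})$.

Finally, take any sequence with $\ep\to0$ and any points $p$, and
construct $G$ as above. The components of $\Phi-G$ tend to zero uniformly
and have bounded Laplacians. So their gradients tend to zero in
$L^2(B(p,3))$, and so does $h$. \stop

\section{Proof of the Main Theorem}

From now on integrals are taken over $X$ with respect to $dv_g$, and
objects on $X_+$ are composed with $\Phi$ without change of notation.
Constants in $O(\cdot)$ depend only on $n$ unless a power of $r$ is
involved. Since $\beta+\frac{11}{4}>n$, we have
\begin{equation}\label{L1}
\int w|h|<\infty .
\end{equation}

For a symmetric tensor $k$ on $X_+$ let
$(\Ro k)\xi=\sum k^{ij}R(\xi,e_i)e_j$, with the sign chosen so that
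$\Ro I=-nI$. The pinching of $g_+$ gives
\begin{equation}\label{pinch}
\Ro k=k-(\tr k)I+O(\Psi|k|).
\end{equation}
Define
$$
S=\sum_i\nabla_id\Phi\circ(\nabla_id\Phi)^*
+d\Phi\circ(Ric(g)+ng)\circ d\Phi^* .
$$
By (\ref{hyp}), $S\geq0$ and $\tr S\geq|\nabla d\Phi|^2$. The Bochner
formula for a harmonic map, before taking the trace, is
$\Delta a=2S-2na-(\Ro a)a-a(\Ro a)$. Since $\Ro I=-nI$, it becomes
\begin{equation}\label{bochner}
\Delta h+2\Ro h=2S+O(|h|^2).
\end{equation}
We shall compare the two quantities
$$
\mathcal S=\int w\tr S,\qquad\mathcal Q=\int w|h|^2<\infty .
$$

With only a lower Ricci bound we have no pointwise smallness for $h$.
The first lemma shows that the set where $h$ is large is negligible
compared with $\mathcal S$.

\begin{lma}\label{bad}
The orientation bundles of $TX$ and $\Phi^*TX_+$ can be identified so
that the Jacobian $J$ of $\Phi$ has the following property. For
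$0<\kappa<1$ the set $\Omega=\{|h|\geq\kappa\}\cup\{J\leq0\}$ is bounded,
and if $\ep$ is small in terms of $\kappa$, then
\begin{equation}\label{badest}
\int_\Omega w\leq\Psi(\kappa)\,\mathcal S .
\end{equation}
\end{lma}
\pf Integrate the trace of (\ref{bochner}) against a cutoff function with
bounded Laplacian. By Proposition \ref{harm},
\begin{equation}\label{small}
\int_{B(p,2)}\tr S\leq C\int_{B(p,3)}|h|\leq\Psi .
\end{equation}

Each ball $B(p,2)$ is orientable. Indeed, since $X$ is locally close to
$\H^{n+1}$, a loop in $B(p,2)$ is homotopic in $X$ to a product of
conjugates of loops of length $\Psi$. If one of these reversed the
orientation, volume comparison in the double cover would show that a
unit ball has at most $\frac12+\Psi$ times the hyperbolic volume.

So $J$ is defined on $B(p,2)$ up to sign, with $|J|=\sqrt{\det a}$ and
$|\nabla J|^2\leq C\tr S$. By (\ref{small}) and the Poincar\'e inequality,
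exactly one choice of sign makes $J$ close to $1$ in $L^2(B(p,1))$. The
choices for nearby centers agree, which gives the identification. Near
infinity $h\to0$, hence $J\to1$, and so $\Omega$ is bounded.

On $B(p,1)$ the mean of $|h|$ is less than $\kappa/2$ and the mean of $J$
is greater than $\frac12$. The Sobolev--Poincar\'e inequality \cite{SC},
applied to these two functions, gives
$$
\mathrm{Vol}(\Omega\cap B(p,1))\leq
C\Big(\kappa^{-2}\int_{B(p,2)}\tr S\Big)^{\frac{n+1}{n-1}}
\leq\Psi(\kappa)\int_{B(p,2)}\tr S .
$$
Since $|\nabla\log w|\leq C$, we obtain (\ref{badest}) by multiplying by
$w(p)$ and integrating in $p$. \stop

The next lemma is our weak Bianchi identity. It bounds $\mathcal S$, which
is of first order in the Ricci defect, by a quantity of second order in
$h$.

\begin{lma}\label{bianchi}
If $\ep$ is small, then $\mathcal S\leq C\mathcal Q$.
\end{lma}
\pf Let $\xi$ be a compactly supported vector field on $X_+$. Since $\Phi$
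is proper and harmonic, the divergence theorem for $d\Phi^*\xi$ gives
$\int\langle\nabla\xi,a\rangle=0$. Stokes' theorem for the pullback of
$\xi\lrcorner\,dv_{g_+}$ gives $\int J\dv\xi=0$. Where $J>0$ we have
$J=1+\frac12\tr h+O(|h|^2)$. Subtracting the two identities,
\begin{equation}\label{gauge}
\Big|\int\langle\mathcal B\xi,h\rangle\Big|
\leq C\int|\nabla\xi|\big(|h|^2+1_{\{J\leq0\}}\big).
\end{equation}

Next let $T$ be a compactly supported symmetric tensor on $X_+$, and let
$\Delta_+$ be the rough Laplacian of $g_+$. As $\Phi$ is harmonic,
$\Delta(T\circ\Phi)=\Delta_+T+h^{ij}\nabla_i\nabla_jT$. Pair
(\ref{bochner}) with $T$ and integrate by parts:
\begin{equation}\label{test}
2\int\langle T,S\rangle\leq\int\langle(\Delta_++2\Ro)T,h\rangle
+C\int(|T|+|\nabla^2T|)|h|^2 .
\end{equation}

Because $g_+$ is Einstein, its Lichnerowicz Laplacian commutes with the
symmetrized derivative and with the divergence. This says that
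\begin{equation}\label{commute}
(\Delta_++2\Ro)\mathcal BZ=\mathcal B(\Delta_+Z-nZ).
\end{equation}
Let $Z$ be the field of Lemma \ref{weights}. Take $T=\chi\mathcal BZ$ and
$\xi=\chi(\Delta_+Z-nZ)$, where $\chi$ runs through cutoff functions with
bounded derivatives which exhaust $X_+$. By (\ref{L1}) and (\ref{Z}), the
terms containing derivatives of $\chi$ tend to zero. From (\ref{Z}) and
(\ref{gauge})--(\ref{commute}) we get
$$
\mathcal S\leq C\mathcal Q+C\int_{\{J\leq0\}}w .
$$
In particular $\mathcal S$ is finite. The last term is then absorbed by
Lemma \ref{bad} with $\kappa=\frac12$. \stop

The opposite estimate comes with a small constant.

\begin{lma}\label{kato}
If $\kappa$ is small and $\ep$ is small in terms of $\kappa$, then
$\mathcal Q\leq(C\kappa+\Psi(\kappa))\,\mathcal S$.
\end{lma}
\pf Let $u=|h|$, so that $u\leq C$ and $|\nabla u|^2\leq C\tr S$. By
(\ref{bochner}), (\ref{pinch}) and Kato's inequality,
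\begin{equation}\label{scalar}
-\Delta u\leq2\tr S+(2+\Psi)u+Cu^2
\end{equation}
weakly. Put $u_\kappa=\min(u,\kappa)$, $\phi=w^{1/2}u_\kappa$ and
$\mathcal V=\int_\Omega w$. Since $\mathcal Q$ and $\mathcal S$ are finite,
$\phi\in H^1(X)$ and we may test (\ref{scalar}) with $wu_\kappa$:
$$
\int\nabla(wu_\kappa)\cdot\nabla u
\leq2\kappa\,\mathcal S+(2+\Psi+C\kappa)\int\phi^2+C\mathcal V .
$$
On the left we use the pointwise inequality
$$
\nabla(wu_\kappa)\cdot\nabla u\geq|\nabla\phi|^2
-\frac14|\nabla\log w|^2\phi^2-Cw|\nabla u|\,1_\Omega ,
$$
which is an equality off $\Omega$. By (\ref{w}),
$|\nabla\log w|^2\leq(1+u)\beta^2$ on $X$. By (\ref{W}) and the
harmonicity of $\Phi$, we have $-\Delta W\geq(\frac{n^2}{4}-\Psi-Cu)W$ on
$X$. Since $W>0$, this implies
$$
\int|\nabla\phi|^2\geq\int\Big(\frac{n^2}{4}-\Psi-Cu\Big)\phi^2 .
$$
Putting these inequalities together,
$$
\Big(\frac{n^2-\beta^2}{4}-2-C\kappa-\Psi\Big)\int\phi^2
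\leq2\kappa\,\mathcal S+C\mathcal V+C\sqrt{\mathcal V\mathcal S}.
$$
For $n\geq3$,
$$
\frac{n^2-\beta^2}{4}-2=\frac{9n}{8}-\frac{209}{64}\geq\frac7{64}.
$$
Also $\mathcal Q\leq\int\phi^2+C\mathcal V$, and
$\mathcal V\leq\Psi(\kappa)\mathcal S$ by Lemma \ref{bad}. The lemma
follows. \stop

\noindent{\em Proof of Theorem \ref{main}: } Lemmas \ref{bianchi} and
\ref{kato} give $\mathcal Q\leq(C\kappa+\Psi(\kappa))\mathcal Q$. Choose
first $\kappa$ and then $\ep_n$ so that the factor is less than one. Then
$h=0$. So $\Phi$ is a local isometry and $g$ is Einstein. As $X$ is
complete, $\Phi$ is a covering. By Proposition \ref{harm}, all preimages
of a point far out in the collar lie within distance one of each other.
The injectivity radius of $X_+$ is greater than one, so there is only one
preimage. Thus $\Phi$ is an isometry, and it is asymptotic to the
identity. \stop

We close with some comments on the hypotheses. The condition $o(r^2)$
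cannot be relaxed to $O(r^2)$. Let $h_0$ be the round metric, and let $f$
be an increasing function equal to $\sinh t$ near $0$, with $f''\leq f$
and with $f'^2-f^2$ equal to a constant in $(0,1)$ for large $t$. Then
$dt^2+f(t)^2h_0$ has round conformal infinity, $Ric\geq-ng$ and
$R+n(n+1)=O(r^2)$, but it is not Einstein. Nor is it enough to assume
that the Yamabe constant is positive, since $S^1\times S^{n-1}$ has
several Einstein fillings when the circle is short \cite{HP}. When the
circle is long the Yamabe constant is close to $Y(S^n)$ \cite{S}, so the
theorem applies to the hyperbolic filling and to its Einstein
deformations \cite{L}. Our constant $\ep_n$ is not explicit, and the
existence of $X_+$ is an assumption of the theorem.

Near the round sphere this assumption holds by \cite{GL} and \cite{L}.
The Yamabe constant is continuous in the $C^2$ topology, so we arrive at
the following statement.

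\begin{corol}
Let $n\geq3$, and let $\hg$ be a smooth metric on $S^n$ which is
sufficiently close to $h_0$ in $C^{2,\alpha}$. Then every filling of
$(S^n,\hg)$ with $Ric\geq-ng$ and $R+n(n+1)=o(r^2)$ is isometric to the
ball with its Graham--Lee metric. In particular, a complete connected
manifold with $Ric\geq-ng$ which agrees with this metric outside a
compact set is isometric to it.
\end{corol}

\end{document}
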